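\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,booktabs,tabularx,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CA}{\mathsf{CA}}
\newcommand{\QA}{\mathsf{QA}}

\title{\bf Optimal Online Proportionality under an Oblivious Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indivisible goods arrive one by one, and each must be given at once to one of $n$ agents. The input is fixed in advance but is otherwise arbitrary. For all $n\ge2$ and all $\delta\in(0,1)$, we determine up to an absolute constant the best approximation to proportionality up to one good (PROP1) that an online algorithm can achieve with probability $1-\delta$. It is $\Theta(\ln\Lambda/\Lambda)$, where $\Lambda=2+\frac1n\log\log(1/\delta)$. In particular, a constant factor is possible with failure probability doubly exponentially small in $n$. Our \emph{Cascade Allocation} algorithm attains this bound for all $\delta$ simultaneously. A second algorithm, \emph{Quantile Allocation}, achieves the factor $1-o(1)$ with high probability as $n$ grows. The optimal expected factor therefore tends to one, whereas the best previous guarantee was $(3-\sqrt5)/2-o(1)$. Both algorithms are exactly ex-ante envy-free and proportional. We also determine the optimal deterministic factor for every number of agents and goods.
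\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider an observatory that is funded by several institutes. Whenever a scheduled observation is cancelled, the free slot must be handed to one institute immediately. The institutes value a slot differently, depending on which part of the sky is visible, and nobody knows which slots will be released later. At the end of the season, each institute will ask whether it received its share.

This is an instance of \emph{online fair division} \citep{AAGW15}. With indivisible goods, the usual meaning of a share is \emph{proportionality up to one good} (PROP1): each of the $n$ agents should reach a $1/n$ fraction of her total value once she adds one good that she did not receive \citep{CFS17}. An allocation is \emph{$\alpha$-PROP1} if she reaches $\alpha$ times this amount. No fixed $\alpha>0$ can be guaranteed against an adversary that reacts to the algorithm's decisions \citep{NT26,DS26}. Cancellations, however, do not usually react to those decisions. It is then natural to assume an \emph{oblivious} adversary, which commits to the whole input, and to let the algorithm fail with a small probability $\delta$.

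In this model, giving each good to a uniformly random agent achieves $\alpha=\Theta(1/\log(n/\delta))$ \citep{Choo26}. \citet{CTW26} improved this to $\Omega(1/\log\log(n/\delta))$. \citet{CL26} obtained $\Omega(\log n/\log(n/\delta))$, and an expected factor of $(3-\sqrt5)/2-o(1)\approx0.38$. The two high-probability bounds are incomparable, and neither comes with a lower bound that applies to all algorithms. This leaves the following question:
\begin{quote}
\emph{For given $n$ and $\delta$, what is the best PROP1 factor that an online algorithm can guarantee against an oblivious adversary?}
\end{quote}

\subsection{Our Results}

We answer this question up to an absolute constant for all $n$ and $\delta$, and up to $1-o(1)$ when $n$ is large and $\delta$ is polynomially small. Throughout, let
\[
 \psi(z)=\frac{\ln(2+z)}{2+z}\qquad(z\ge0).
\]
Our algorithms are told neither the number of goods nor anything about future values. Table~\ref{tab:results} compares the bounds with earlier work.

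\paragraph{Optimal approximate PROP1 (Section~\ref{sec:ca}).}
\emph{Cascade Allocation} ($\CA$) achieves the factor $\Omega(\psi(\frac1n\log\log(1/\delta)))$ with probability at least $1-\delta$, without knowing $\delta$ (Theorem~\ref{thm:main}). This is a constant for all $\delta\ge\exp(-e^n)$. For smaller $\delta$, it exceeds $1/\log\log(n/\delta)$ by a factor of at least order $n$. Moreover, $\CA$ gives each good to each agent with probability exactly $1/n$. This settles the question of \citet{CTW26} whether a doubly logarithmic guarantee is compatible with exact ex-ante proportionality. A deterministic component of $\CA$ achieves $\Omega(\psi(\frac1n\ln m))$ on $m$ goods (Theorem~\ref{thm:det}).

\paragraph{Near-exact PROP1 (Section~\ref{sec:qa}).}
\emph{Quantile Allocation} ($\QA$) achieves the factor $1-O(n^{-1/3}\log^{2/3}n)$ with probability at least $1-1/n$, and hence in expectation (Theorem~\ref{thm:near}). It needs no assumption that goods are small, and its marginals are also exactly $1/n$. The two algorithms can be merged into one (Corollary~\ref{cor:both}).

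\paragraph{Lower bounds (Section~\ref{sec:lower}).}
The guarantees of Theorems~\ref{thm:main} and~\ref{thm:det} are optimal up to absolute constants over the whole range of their parameters, even for algorithms that know $\delta$ and $m$ (Theorem~\ref{thm:lower}).

\begin{table}[t]
\caption{PROP1 factors without information about future goods.}
\label{tab:results}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}Xl@{}}
\toprule
Guarantee & Previous bounds & This paper\\
\midrule
With probability $1-\delta$ & $\Omega(1/\log\log(n/\delta))$ \citep{CTW26};\newline $\Omega(\log n/\log(n/\delta))$ \citep{CL26} & $\Theta(\psi(\frac1n\log\log(1/\delta)))$\\
In expectation & $(3-\sqrt5)/2-o(1)$ \citep{CL26} & $1-O(n^{-1/3}\log^{2/3}n)$\\
Deterministic, $m$ goods & $\Omega(1/\log(nm))$, and $O(n\log\log m/\log m)$ for large $m$ \citep{DS26} & $\Theta(\psi(\frac1n\ln m))$\\
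\bottomrule
\end{tabularx}
\end{table}

\subsection{Related Work}

\paragraph{Randomized online fair division.}
The closest results are those of \citet{CTW26} and \citet{CL26}. The former track a deficit for each agent and each value scale. If at most $\kappa$ agents value each good, their factor improves to $\Omega(\min\{1,n/(\kappa\log\log(n/\delta))\})$. Theorem~\ref{thm:main} gives at least this order for every $\kappa$, including $\kappa=1$. They also prove that their bound is tight, over a range of $\delta$, for a benchmark that splits each good among the agents who value it. That benchmark is stronger than the proportional share, and we do not study it. The Ordered Scale Quota algorithm of \citet{CL26} has marginals $1/n$ and reaches $(3-\sqrt5)/2-o(1)$ with probability $1-n^{-c}$ for every fixed $c$. It already shows that a constant expected factor is possible.

\paragraph{Deterministic guarantees.}
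\citet{DS26} divide values by the largest value seen so far and minimize an exponential potential. We use both ideas. \citet{NT26} prove their impossibility with two agents and lists of geometrically increasing values, and our lower bound is a quantitative $n$-agent version of that construction. Both papers use reciprocal potentials when maximum values are known, and our entry filter uses reciprocals of slacks in a similar way.

\paragraph{Carpooling and correlated selection.}
Our dispatcher is a version of the greedy carpool rule of \citet{FW83}, and Lemma~\ref{lem:dispatch} is a variant of its known linear bound \citep{CNPTW05}. Induction over all sets of agents at once, as in Proposition~\ref{prop:entry}, follows \citet{Gao21} and \citet{CTW26}. Counting well-separated bad events, as in Proposition~\ref{prop:group}, is modeled on the algorithmic local lemma \citep{Beck91}. Lemma~\ref{lem:product} is an analogue of an inequality of \citet{CLL06} for random permutations. We prove every statement that we use.

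\section{Preliminaries}
\label{sec:prelim}

Write $[n]=\{1,\dots,n\}$, $a^+=\max\{a,0\}$, and $\log\log x=\max\{1,\ln\ln x\}$. There are $n\ge2$ agents with nonnegative additive valuations $v_i$. Goods $g_1,\dots,g_m$ are fixed in advance. The values of $g_t$ are revealed in round $t$, and $g_t$ must then be allocated irrevocably. A \emph{fully online} algorithm knows only $n$ at the start. We place no restriction on running time.

\paragraph{Proportionality.}
Let $V_i$ be agent $i$'s value for all goods and $\nu_i$ her largest value for one good. Given an allocation $(A_1,\dots,A_n)$, let $b_i$ be her largest value for a good outside $A_i$, or zero if there is none. The allocation is \emph{$\alpha$-PROP1} if $v_i(A_i)+b_i\ge\alpha V_i/n$ for all $i$. Its \emph{factor} is the largest such $\alpha\le1$. Agents with $V_i=0$ are always satisfied, and we ignore them when verifying this condition. We often use
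\begin{equation}
 \nu_i\le v_i(A_i)+b_i. \label{eq:nu}
\end{equation}
Let $\nu_{it}=\max_{s\le t}v_i(g_s)$, with $\nu_{i0}=0$. The \emph{normalized value} of $g_t$ is $x_{it}=v_i(g_t)/\nu_{it}\in[0,1]$, where $0/0=0$. It depends only on the input and is known in round $t$.

\paragraph{Ex-ante guarantees.}
An algorithm has \emph{uniform marginals} if, on every input, each good goes to each agent with probability $1/n$. Then $\E[v_i(A_j)]=V_i/n$ for all $i,j$, so it is ex-ante envy-free and ex-ante proportional.

Suppose that an online procedure gives $g_t$ to agent $i$ with probability $\pi_{it}\le1/n$ and may leave goods unassigned. The numbers $\pi_{it}$ are determined by $g_1,\dots,g_t$. The \emph{completion} of the procedure gives an unassigned $g_t$ to $i$ with probability $(1/n-\pi_{it})/(1-\sum_j\pi_{jt})$, without changing the state of the procedure. The completion is online and has uniform marginals.

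\section{Optimal Approximate PROP1 via Cascade Allocation}
\label{sec:ca}

$\CA$ passes each good along a sequence of procedures until one of them accepts it. Each procedure is fair with certainty on the goods that it accepts. Later procedures have weaker guarantees, but are far less likely to reject.

\subsection{Filters}

A \emph{filter} receives a sequence of vectors $x_t\in[0,1]^n$ online. In each round, it either \emph{rejects}, or \emph{accepts} and \emph{names} at most one agent. It is a \emph{$(K,h,p)$-filter} if two conditions hold on every fixed sequence. First, each round is rejected with probability at most $p$. Second, in every run, every agent $i$ and every interval $J$ of rounds satisfy
\begin{equation}
 \sum_{t\in J\text{ accepted}}x_{it}\le K\Bigl(1+\sum_{t\in J:\ i\text{ named}}x_{it}\Bigr)+h\sum_{t\in J\text{ rejected}}x_{it}. \label{eq:filter}
\end{equation}

\begin{lemma}
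\label{lem:account}
Run a $(K,h,p)$-filter on the normalized values of a subsequence $S$ of the goods, and give each good to the named agent, if any. If $S'$ is the set of rejected goods, then $v_i(S)\le K(\nu_i+v_i(A_i))+(1+h)v_i(S')$ for all $i$.
\end{lemma}

\begin{proof}
Put $z_t=x_{it}(\one\{\text{accepted}\}-K\one\{i\text{ named}\}-h\one\{\text{rejected}\})$ for $g_t\in S$, and $z_t=0$ otherwise. Every suffix sum of $(z_t)$ is at most $K$ by \eqref{eq:filter}. Hence $\sum_t\nu_{it}z_t=\sum_s(\nu_{is}-\nu_{i,s-1})\sum_{t\ge s}z_t\le K\nu_i$. Since $\nu_{it}x_{it}=v_i(g_t)$, the claim follows.
\end{proof}

\subsection{The group filter}
\label{subsec:group}

Let $C_0$ be a sufficiently large absolute constant that is a power of two. For a power of two $C\ge C_0$, put
\[
 D=Cn,\qquad\lambda=\tfrac1{10}\ln C,\qquad N=e^{\lambda D},\qquad\beta=C^{-2},\qquad\eta=N^{-1/4}.
\]
We aim for \eqref{eq:filter} with $K=O(D)$. At this rate, one good of normalized value $x$ pays for about $Dx$ units of demand. We therefore let a group of about $Dx$ agents share the good in our accounts, with one unit credited to each member. We omit the round index when describing a single round.

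\paragraph{Groups.}
Agent $i$'s \emph{demand} $y_i$ is $1$ if $x_i>1/C$ and $0$ if $x_i=0$. Otherwise, it is the least number of the form $2^{-k}$ that is at least $x_i$. Thus $x_i\le y_i\le Cx_i$.

For each demand $y\in(0,1/C]$, let $s=\lceil Dy\rceil$, and split the agents with demand $y$ into as few groups of size at most $s$ as possible. Each such group has probability $s/(n\sqrt C)$, and each member has \emph{credit} $c_i=\min\{1,Dy\}$. The agents with demand $1$ form one more group $Q_0$, possibly empty. They have credit $c_i=1$, and $Q_0$ receives all the remaining probability. For a group $Q$, define
\[
 \xi_i(Q)=2y_i-4c_i\one\{i\in Q\},
\]
with $\xi_i(Q)=0$ if $y_i=0$.

\paragraph{The dispatcher.}
Once a nonempty group $Q$ is selected, a deterministic rule names one of its members. The rule keeps a vector $d\in\mathbb Z^n$, initially zero. It names an agent $j\in Q$ with largest $d_j$, adds one to $d_i$ for every $i\in Q$, and subtracts $|Q|$ from $d_j$.

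\begin{lemma}
\label{lem:dispatch}
For every sequence of groups, $|d_i|\le n-1$ at all times.
\end{lemma}

\paragraph{Selecting a group.}
In a given round, agent $i$ is \emph{heavy} if $y_i\ge\eta$ and \emph{light} otherwise. She has three nonnegative deficits $H_i$, $L_i$, and $E_i$. Her \emph{current deficit} is $H_i$ when she is heavy and $L_i$ when she is light. Usually we select a random group and record the outcome in the current deficits. If a heavy agent has been too unlucky, we select the group deterministically and record the outcome in the \emph{emergency deficits} $E_i$. Let $\Phi=\sum_ie^{\lambda E_i}$.

\begin{algorithm}[htb]
\caption{Group filter with parameter $C$}
\label{alg:group}
\begin{algorithmic}[1]
\State Set all deficits to zero.
\For{each round}
  \If{$\Phi>N$ or $L_i>3D$ for some $i$}
     \State Reject. Subtract $\beta y_i$ from $E_i$ and from the current deficit, for all $i$.
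  \ElsIf{$H_i>3D$ for some heavy $i$} \Comment{emergency round}
     \State Accept, and select a group $Q$ minimizing $\sum_i\exp(\lambda(E_i+\xi_i(Q))^+)$.
     \State Add $\xi_i(Q)$ to $E_i$ and subtract $\beta y_i$ from the current deficit, for all $i$.
  \Else \Comment{routine round}
     \State Accept, and select a group $Q$ at random according to the group probabilities.
     \State Add $\xi_i(Q)$ to the current deficit and subtract $\beta y_i$ from $E_i$, for all $i$.
  \EndIf
  \State Replace every negative deficit by zero.
  \State If a nonempty group was selected, let the dispatcher name one of its members.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proposition}
\label{prop:group}
Algorithm~\ref{alg:group} is a $\bigl(16Cn,\ 2/C,\ \exp(-C^{Cn/50})\bigr)$-filter.
\end{proposition}

\begin{proof}[Proof sketch]
All deficits stay below $O(D)$, and Lemma~\ref{lem:dispatch} turns credits into goods. This gives \eqref{eq:filter}. A light deficit moves in very small steps with negative drift, so it exceeds $3D$ with probability $\exp(-N^{\Omega(1)})$. The potential $\Phi$ rises only in emergency rounds, and then by at most $n$. To push it above $N$, many emergencies must occur. Each must also be recent for some agent, because $E_i$ drains in all other rounds. We extract $N^{\Omega(1)}$ emergencies that are caused by disjoint sets of random choices and apply a weighted union bound. The full proof is in Appendix~\ref{app:group}.
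\end{proof}

\subsection{The cascade}

The group filter may favor particular agents. To obtain uniform marginals, we place one more filter in front of it.

\begin{proposition}
\label{prop:entry}
For every $\eps\in(0,1]$, there is a $(3200n/\eps+1,\ 1,\ 1/(4n^3))$-filter, the \emph{entry filter}, with the following properties in every round. Each agent is named with probability at most $\eps/(2n)$. Conditional on any history, some agent is named with probability at most $\eps$.
\end{proposition}

Let $F_0$ be the entry filter with $\eps=1$. For $r\ge1$, let $F_r$ be the group filter with parameter $C_r=2^rC_0$. The filters use independent randomness. Each good is offered to $F_0,F_1,\dots$ in turn until one accepts it, and it goes to the named agent, if any. A group filter accepts the first good it sees, so this process stops. An agent receives a given good with probability at most $1/(2n)+1/(4n^3)\le1/n$. We define $\CA$ to be the completion of this procedure.

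\begin{theorem}
\label{thm:main}
$\CA$ is fully online and has uniform marginals. For every $n\ge2$, every $\delta\in(0,1)$, and every input, with probability at least $1-\delta$ it returns an $\alpha$-PROP1 allocation with
\[
 \alpha=\Omega\Bigl(\psi\Bigl(\frac{\log\log(1/\delta)}n\Bigr)\Bigr).
\]
\end{theorem}

\begin{proof}
Fix $R\ge1$ and an agent $i$, and put $u=\nu_i+v_i(A_i)$. Let $S_r$ be the set of goods offered to $F_r$. Lemma~\ref{lem:account} gives
\[
 V_i\le3201nu+2v_i(S_1),\qquad v_i(S_r)\le16C_rnu+(1+2/C_r)v_i(S_{r+1})\quad(r\ge1).
\]
We have $\prod_{r\ge1}(1+2/C_r)\le2$ and $\sum_{r\le R}C_r\le2C_R$. Therefore
\begin{equation}
 V_i\le(3201+128C_R)nu+4v_i(S_{R+1}). \label{eq:cascade}
\end{equation}
Once the random choices of $F_0,\dots,F_{R-1}$ are fixed, the input of $F_R$ is fixed. Hence $\E[v_i(S_{R+1})]\le pV_i$, where $p=\exp(-C_R^{C_Rn/50})$. By Markov's inequality and a union bound, $v_i(S_{R+1})\le V_i/8$ for all $i$ except with probability $8np$. On this event, \eqref{eq:cascade} and $u\le2(v_i(A_i)+b_i)$ show that the allocation is $\Omega(1/C_R)$-PROP1.

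Let $\Lambda=2+\frac1n\log\log(1/\delta)$, so that $\ln\ln(8n/\delta)\le n\Lambda$. Take the least $R\ge1$ with $C_R\ge100\Lambda/\ln\Lambda$. Then $C_R=O(\Lambda/\ln\Lambda)$. Since $\Lambda/\ln\Lambda\ge\sqrt\Lambda$, we also have $C_R\ln C_R\ge50\Lambda$, and so $8np\le\delta$.
\end{proof}

Treating every round as an emergency removes the randomness and gives the following result (Appendix~\ref{app:det}).

\begin{theorem}
\label{thm:det}
There is a deterministic fully online algorithm that returns an $\Omega(\psi(\frac1n\ln m))$-PROP1 allocation on every input with $m\ge1$ goods.
\end{theorem}

Thus a constant factor can be guaranteed for up to $e^n$ goods, even against an adaptive adversary. For fixed $n$, the theorem closes the $\log\log m$ gap left by \citet{DS26}.

\section{Near-Exact PROP1 via Quantile Allocation}
\label{sec:qa}

If all agents had the same valuation, we could give each good to the poorest agent and obtain exact PROP1. $\QA$ imitates this rule. Instead of comparing an agent with other agents, it compares her with the other outcomes that she could have had on the same input.

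Fix $\eps\in(0,1/4]$ with $\eps^3n\ge64$, and put
\[
 k=\lceil\sqrt{n/\eps}\,\rceil\le n/4,\qquad K=n/(1-\eps),\qquad q=k/K.
\]
Each agent has a \emph{virtual utility} $W_i$, initially zero. Round $t$ of $\QA_\eps$ has two steps.
\begin{enumerate}
\item Let $u_{it}$ be the least number with $\Prb[W_i\le u_{it}]\ge q$. The probability is over the earlier random choices on the input seen so far. Agent $i$ is \emph{eligible} if $W_i<u_{it}$. If $W_i=u_{it}$, an independent coin decides, with its bias chosen so that she is eligible with overall probability exactly $q$.
\item If at most $k$ agents are eligible, \emph{pick} at most one of them, each with probability $1/k$, and give her the good. Otherwise the round is \emph{congested}: pick each eligible agent independently with probability $1/k$, and leave the good unassigned. In both cases, each picked agent adds $v_i(g_t)$ to $W_i$.
\end{enumerate}
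Each agent is picked with probability $q/k=(1-\eps)/n$, so we may take the completion of this procedure. If $\eps^3n<64$, we let $\QA_\eps$ be uniformly random allocation; the probability bound below is then vacuous.

\begin{theorem}
\label{thm:near}
For every $\eps\in(0,1/4]$, $\QA_\eps$ is fully online and has uniform marginals. On every input, it returns a $(1-4\eps)$-PROP1 allocation with probability at least $1-n^3\exp(-\sqrt{\eps^3n}/8)$.
\end{theorem}

For large $n$, the choice $\eps=(32\ln n)^{2/3}n^{-1/3}$ makes the failure probability at most $1/n$. The expected factor is then $1-O(n^{-1/3}\log^{2/3}n)$ on every input.

\begin{proof}[Proof sketch]
An agent gains utility only when she is at or below her $q$-quantile. Her virtual utility therefore never exceeds this quantile by more than one good, which forces the quantile to be within about one good of the mean. Below the quantile, she is picked at rate $1/k\gg1/n$, so she is unlikely to fall much further behind. Finally, a product inequality shows that the number of eligible agents is concentrated around $(1-\eps)k$, regardless of the length of the input. Congestion is thus rare, and virtual utilities are close to real ones. The full proof is in Appendix~\ref{app:near}.
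\end{proof}

The entry filter leaves most goods unassigned, and these can be passed to $\QA_\eps$.

\begin{corollary}
\label{cor:both}
For every $\eps\in(0,1/8)$ and $n\ge64/\eps^3$, one fully online algorithm with uniform marginals has both of the following guarantees. It is $(1-8\eps)$-PROP1 with probability $1-O_\eps(n^{-2})$. For every $\delta\in(0,1)$, it is $\Omega(\eps\,\psi(\frac1n\log\log(1/\delta)))$-PROP1 with probability at least $1-\delta$.
\end{corollary}

\section{Lower Bounds}
\label{sec:lower}

\begin{theorem}
\label{thm:lower}
Let $n\ge2$ and $\alpha\in(0,1]$, and put $m_\alpha=\lfloor(4/\alpha)^{6n/\alpha}\rfloor$. Every randomized online algorithm has a fixed input with $m_\alpha$ goods on which it fails to be $\alpha$-PROP1 with probability at least $2^{-m_\alpha}$. Consequently:
\begin{enumerate}
\item A factor guaranteed with probability $1-\delta$ on every input is at most $24\,\psi(\frac1n\log\log(1/\delta))$.
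\item A factor guaranteed deterministically on every input with $m$ goods is at most $24\,\psi(\frac1n\ln m)$.
\end{enumerate}
\end{theorem}

The construction forces the algorithm to serve agent $n$ regularly. Between two such services, the common value of the other agents grows geometrically. The good that agent $n$ takes is therefore worth more to them than all the goods they have just received. An oblivious adversary guesses the times at which agent $n$ is served. Appendix~\ref{app:lower} gives the proof.

\section{Conclusion and Future Work}

The optimal PROP1 factor against an oblivious adversary is $\Theta(\psi(\frac1n\log\log(1/\delta)))$, and it tends to one as $n$ grows when $\delta$ is polynomially small. Both guarantees are compatible with uniform marginals.

We have not determined whether \emph{exact} PROP1 can be achieved with probability tending to one, and we do not claim that the rate in Theorem~\ref{thm:near} is optimal. The quantiles in $\QA$ and the completion step use exact probabilities, which may be expensive to compute. The completion is needed only for the ex-ante guarantee, but an efficient version of $\QA$ remains to be found.

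\appendix
\numberwithin{equation}{section}

\section{Omitted Proofs in Section~\ref{sec:ca}}

\subsection{Proof of Lemma~\ref{lem:dispatch}}

Write $d(S)=\sum_{i\in S}d_i$ and $f(s)=s(n-s)$. We show by induction that $d(S)\le f(|S|)$ for all $S\subseteq[n]$. Since $d([n])=0$, the sets of size $1$ and $n-1$ then give the lemma.

Consider a step with group $Q$ and named agent $j$. If $j\in S$, then $d(S)$ does not increase. Otherwise it increases by $a=|S\cap Q|$. Before the step, $d(S\cap Q)\le ad_j$. With $s=|S|$, we obtain
\[
 (a+1)d(S)\le a\,d(S\cup\{j\})+d(S\setminus Q)\le af(s+1)+f(s-a)=(a+1)(f(s)-a).
\]
Hence $d(S)+a\le f(s)$. \qed

\subsection{Proof of Proposition~\ref{prop:group}}
\label{app:group}

We have $1\le\lambda\le D$, $n\le D$, $C\le D$, and $N\ge e^D$. By the choice of $C_0$, we may therefore bound each of the finitely many polynomials in $n,C,\lambda,D$ that occur below by $N^{0.01}$.

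\paragraph{The random group.}
Suppose that $n_y$ agents have demand $y\le1/C$. The total probability of the groups other than $Q_0$ is at most
\[
 \frac1{n\sqrt C}\sum_y\bigl(n_y+\lceil Dy\rceil-1\bigr)\le\frac{n+2D/C}{n\sqrt C}=\frac3{\sqrt C}\le e^{-4\lambda}.
\]
In particular, the probabilities are well defined. Let $\theta_*=1/(6D\eta)$. We claim that a random group $Q$ satisfies
\begin{equation}
 \E[e^{\theta\xi_i(Q)}]\le e^{-\theta y_i}\quad\text{for $\theta=\lambda$, and also for $\theta=\theta_*$ if $i$ is light.} \label{eq:drift}
\end{equation}
The case $y_i=0$ is trivial. If $y_i=1$, then $i$ is heavy, and the expectation is at most $e^{2\lambda}(e^{-4\lambda}+e^{-4\lambda})\le e^{-\lambda}$. Otherwise, let $p$ be the probability of $i$'s group. Then
\[
 \E[e^{\theta\xi_i(Q)}]=e^{2\theta y_i}\bigl(1-p(1-e^{-4\theta c_i})\bigr)\le\exp\bigl(2\theta y_i-\tfrac12\min\{p,4\theta pc_i\}\bigr).
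\]
It suffices to show that the minimum is at least $6\theta y_i$. Since $\lceil Dy_i\rceil c_i\ge Dy_i$, we have $p\ge pc_i\ge\sqrt C\,y_i$. Thus $4\theta pc_i\ge6\theta y_i$ and $p\ge6\lambda y_i$. If $i$ is light, then also $p\ge1/D\ge6\theta_*y_i$. This proves \eqref{eq:drift}.

\paragraph{The accounting inequality.}
In an emergency round, the selected group is at least as good as a random one. Using $e^{\lambda z^+}\le e^{\lambda z}+1$ and \eqref{eq:drift}, we find that $\Phi$ increases by at most $n$. In other rounds, $\Phi$ does not increase. Emergencies require $\Phi\le N$, so at all times
\[
 \Phi\le N+n\le2N\qquad\text{and}\qquad E_i\le D+1.
\]
The deficits $H_i$ and $L_i$ increase only when they are at most $3D$, and then by at most $2$. Hence $H_i,L_i\le3D+2$, and $H_i+L_i+E_i\in[0,8D]$.

In an accepted round, this sum changes by at least $\xi_i(Q)-\beta y_i\ge x_i-4c_i\one\{i\in Q\}$. In a rejected round, it changes by at least $-2\beta y_i\ge-2x_i/C$. For every interval $J$, it follows that
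\begin{equation}
 \sum_{t\in J\text{ accepted}}x_{it}\le8D+4\sum_{t\in J:\ i\in Q_t}c_{it}+\frac2C\sum_{t\in J\text{ rejected}}x_{it}, \label{eq:credits}
\end{equation}
where $Q_t$ is the selected group, taken to be empty in rejected rounds.

Let $i\in Q$. If $Q=Q_0$, then $c_i=1$ and $|Q|\le n\le Dx_i$. If $Q\ne Q_0$ and $|Q|\ge2$, then $Dy_i>1$, so $c_i=1$ and $|Q|\le2Dy_i\le4Dx_i$. If $Q\ne Q_0$ and $|Q|=1$, then $c_i\le2Dx_i$ and $d_i$ does not change. In each case, $c_i$ is at most the change in $d_i$ plus $4Dx_i\one\{i\text{ named}\}$. Lemma~\ref{lem:dispatch} gives
\begin{equation}
 \sum_{t\in J:\ i\in Q_t}c_{it}\le2n+4D\sum_{t\in J:\ i\text{ named}}x_{it}. \label{eq:dispatch}
\end{equation}
Together, \eqref{eq:credits} and \eqref{eq:dispatch} prove \eqref{eq:filter} with $K=16D$ and $h=2/C$.

It remains to bound the rejection probability. Fix the input. All demands are then deterministic, and the type of each round is determined by the history before it.

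\paragraph{Light deficits.}
In a round where $i$ is light, let $\zeta$ be the change in $L_i$ before truncation at zero. For every type of round, $\zeta\ge-4Dy_i$, and $\E[e^{\theta_*\zeta}\mid\text{history}]\le e^{-\theta_*\beta y_i}\le1-\theta_*\beta y_i/2$. Truncation adds at most $4\theta_*Dy_i$ to $e^{\theta_*(L_i+\zeta)}$. By induction, $\E[e^{\theta_*L_i}]\le8D/\beta$ at every time. Hence, at every time,
\begin{equation}
 \Prb[L_i>3D]\le(8D/\beta)\exp(-N^{1/4}/2). \label{eq:light}
\end{equation}

\paragraph{Separated emergencies.}
Let $M=\lceil(3D+2)/(\beta\eta)\rceil\le N^{0.26}$. If $j$ is heavy in round $t$, let $U(j,t)$ consist of the last $M$ rounds before $t$ in which she is heavy, or of all such rounds if there are fewer. Let $U(t)$ be the union of these sets over the agents who are heavy in round $t$. Two rounds $t,t'$ \emph{conflict} if $t=t'$ or $U(t)\cap U(t')\ne\varnothing$. Each $U(t)$ has at most $nM$ elements, and each round lies in at most $nM$ of the sets $U(t)$. Thus each round conflicts with at most $\Delta=1+(nM)^2$ rounds. We claim that, if no two of $t_1,\dots,t_k$ conflict, then
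\begin{equation}
 \Prb[t_1,\dots,t_k\text{ are all emergency rounds}]\le(nMN^{-3})^k. \label{eq:separated}
\end{equation}

For a round $s$ in which $j$ is heavy, let $\zeta_{js}$ be the change in $H_j$ before truncation, and put $Z_{js}=\exp(\lambda(\zeta_{js}+\beta y_{js}))$. Given the history before round $s$, the expectation of $Z_{js}$ is at most one. This follows from \eqref{eq:drift} in routine rounds, and $Z_{js}=1$ in all other rounds.

Suppose that $j$ is heavy in round $t$ and that $H_j>3D$ at its start. We find a nonempty final segment $U$ of $U(j,t)$ with $\prod_{s\in U}Z_{js}\ge e^{3\lambda D}=N^3$. If $H_j=0$ just before some round of $U(j,t)$, let $U$ start at the last such round. No truncation occurs during $U$, so $\sum_{s\in U}\zeta_{js}>3D$. Otherwise, take $U=U(j,t)$. Then $|U|=M$, because $H_j$ starts at zero, and again no truncation occurs. Hence $\sum_{s\in U}\zeta_{js}>-2$ and $\sum_{s\in U}\beta y_{js}\ge3D+2$, as required.

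There are at most $(nM)^k$ ways to choose a pair $(j,U)$ for each of $t_1,\dots,t_k$. The chosen sets $U$ are disjoint, so the product of all the corresponding $Z_{js}$ has expectation at most one. Markov's inequality and a union bound prove \eqref{eq:separated}.

\paragraph{A rise in the potential requires recent emergencies.}
Write $\Phi_t$ for the potential after round $t$. Put $\Gamma=(D+2)/\beta$ and $\omega=1/(4\lambda N)$. For each time $a$, define deterministic weights on the rounds $t\le a$ by
\[
 \mu_a(t)=\sum_iy_{it}\,\one\Bigl\{\sum_{t<t'\le a}y_{it'}\le\Gamma\Bigr\},
\]
and let $\mu_a(t)=0$ for $t>a$. The total weight is at most $n(\Gamma+1)$. We claim:
\begin{equation}
 \text{if $s<a$ and $\Phi_a\ge\Phi_s+n$, then the emergency rounds in $(s,a]$ have $\mu_a$-weight at least $\omega$.} \label{eq:rise}
\end{equation}
Indeed, some term $e^{\lambda E_i}$ rises by at least one between times $s$ and $a$. This term never exceeds $2N$, so $E_i$ rises by at least $2\omega$. Let $J$ be the set of $t\in(s,a]$ with $\sum_{t<t'\le a}y_{it'}\le\Gamma$; it is a final segment of $(s,a]$. Suppose that the emergency rounds in $J$ have total demand less than $\omega$ for agent $i$. Then all the increases of $E_i$ during $J$ add up to less than $2\omega$.

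It follows that $J\ne(s,a]$, so $i$'s total demand in $J$ exceeds $\Gamma$. It also follows that $E_i$ is never zero during $J$, since it is at least $2\omega$ at time $a$. Thus no truncation of $E_i$ occurs during $J$, and its value at time $a$ is at most $D+1+2\omega-\beta(\Gamma-\omega)<0$. This contradiction proves \eqref{eq:rise}.

\paragraph{The weighted union bound.}
Fix a time $T$. For $X\subseteq[T]$ with $|X|\le N/(2n)-1$, define
\[
 \mu_X(t)=\one\{t\notin X\}\Bigl(\mu_T(t)+\sum_{t'\in X}\mu_{t'-1}(t)\Bigr).
\]
The total $\mu_X$-weight is at most $(|X|+1)n(\Gamma+1)\le N\Gamma$.

Suppose that $\Phi_T>N$. We have $\Phi_0=n$, and the rounds in $X$ raise $\Phi$ by at most $n|X|$ in total. Deleting $X$ from $[T]$ leaves at most $|X|+1$ intervals, over which $\Phi$ rises by more than $N-n-n|X|\ge n(|X|+1)$ in total. So it rises by at least $n$ over one of them. That interval ends at $T$ or just before an element of $X$. By \eqref{eq:rise}, the emergency rounds have $\mu_X$-weight at least $\omega$. This holds for all admissible sets $X$ simultaneously.

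Let $k=\lfloor(N/(2n)-1)/\Delta\rfloor\ge N^{0.4}$. For a tuple $(t_1,\dots,t_k)\in[T]^k$, let $X_l$ be the set of rounds in $[T]$ that conflict with one of $t_1,\dots,t_l$, with $X_0=\varnothing$. These sets are admissible, since $|X_l|\le k\Delta$. Give the tuple the deterministic weight $\prod_{l=1}^k\mu_{X_{l-1}}(t_l)$, and sum over one coordinate at a time, starting with $t_k$. All tuples together have weight at most $(N\Gamma)^k$. If $\Phi_T>N$, the tuples that consist of emergency rounds have weight at least $\omega^k$. A tuple of positive weight contains no conflict, so \eqref{eq:separated} and Markov's inequality give
\[
 \Prb[\Phi_T>N]\le\Bigl(\frac{N\Gamma\cdot nMN^{-3}}\omega\Bigr)^k=\Bigl(\frac{4\lambda n\Gamma M}N\Bigr)^k\le\exp(-N^{0.4}).
\]
Combining this with \eqref{eq:light}, each round is rejected with probability at most
\[
 \exp(-N^{0.4})+(8nD/\beta)\exp(-N^{1/4}/2)\le\exp(-N^{1/5})=\exp(-C^{Cn/50}).
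\]
This completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:entry}}

Let $B=3200n/\eps$. Each agent has a slack $\sigma_i\in(0,1]$, initially one, and a rate $r_i=32/(B\sigma_i)$. If $\sum_ir_i>\eps$, the filter rejects and adds $(x_i/B)(1-\sigma_i)$ to every $\sigma_i$. Otherwise, it accepts and names at most one agent, choosing $i$ with probability $r_i$. The named agent adds $x_i(1-\sigma_i)$ to her slack, and every other agent subtracts $x_i/B$. Slacks remain positive, because $r_i\le1$ implies $\sigma_i\ge32/B$. The last assertion of the proposition holds by construction.

\paragraph{The accounting inequality.}
The quantity $B(1-\sigma_i)$ lies in $[0,B]$. It changes by at least $x_i-(B+1)x_i\one\{i\text{ named}\}$ in an accepted round, and by at least $-x_i$ in a rejected round. This gives \eqref{eq:filter} with $K=B+1$ and $h=1$.

\paragraph{Moments.}
Let $w_i=\sigma_i^{-8}\ge1$, and let $w_i'$ be its value after the round. We claim that
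\begin{equation}
 \E[w_i'\mid\text{history}]\le(1-x_i/B)w_i+36x_i/B. \label{eq:entrydrift}
\end{equation}
In a rejected round, this follows from the convexity of $\sigma^{-8}$. Consider an accepted round, and drop the index $i$. If the agent is named, convexity gives $w'\le(1-x)w+x$. If not, $w'=w(1-xr/32)^{-8}\le w(1+xr/2)$. Hence $\E[w'\mid\text{history}]\le w-xr(w/2-1)$, and it suffices to show that $r(w/2-1)\ge(w-36)/B$. If $w\ge4$, the left side is at least $(32/B)(w/4)\ge w/B$. If $w<4$, then $r\le64/B$, and the left side is at least $-32/B$. This proves \eqref{eq:entrydrift}.

Given the history before an accepted round, we can write $w_i'=a_i(1-f_i\one\{i\text{ named}\})$ with fixed $a_i>0$ and $f_i\in[0,1]$. At most one agent is named, and $1-\sum_{i\in S}r_if_i\le\prod_{i\in S}(1-r_if_i)$. So the conditional expectation of $\prod_{i\in S}w_i'$ is at most the product of the conditional expectations. This is trivially true in rejected rounds as well. Expanding the product of the right sides of \eqref{eq:entrydrift} and using induction on time, we obtain
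\[
 \E\Bigl[\prod_{i\in S}w_i\Bigr]\le36^{|S|}\qquad\text{for every $S\subseteq[n]$ and every time.}
\]

\paragraph{Probabilities.}
Since $1/\sigma_i\le w_i$, agent $i$ is named with probability at most $32\cdot36/B\le\eps/(2n)$. A rejection means that $\sum_i1/\sigma_i>100n$. Let $\tau=2\sqrt n$. The probability that some $1/\sigma_i$ exceeds $\tau$ is at most $36n\tau^{-8}=36/(256n^3)$. If none does, a rejection implies $\prod_i(1+1/(\tau\sigma_i))\ge2^{100n/\tau}$. This product has expectation at most $(1+36/\tau)^n\le e^{36n/\tau}$. The rejection probability is therefore at most $36/(256n^3)+e^{-16\sqrt n}\le1/(4n^3)$. \qed

\subsection{Proof of Theorem~\ref{thm:det}}
\label{app:det}

Divide the input into consecutive epochs. Epoch $r\ge1$ uses the parameters of Section~\ref{subsec:group} for $C=C_r$, and lasts for $\lfloor N\rfloor$ rounds. It starts with fresh deficits $E_i$ and a fresh dispatcher, and it treats every round as an emergency round. If nobody is named, the good is allocated arbitrarily.

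As in Appendix~\ref{app:group}, $\Phi$ rises by at most $n$ per round. Hence $\Phi\le n+nN\le N^2$ and $E_i\le2D$ throughout the epoch. Each round changes $E_i$ by at least $2x_i-4c_i\one\{i\in Q\}$. Together with \eqref{eq:dispatch}, this gives \eqref{eq:filter} with $K=8D$ and no rejections.

Let $\Lambda=2+\frac1n\ln m$, and take the least $R\ge1$ with $C_R\ge20\Lambda/\ln\Lambda$. Then $C_R\ln C_R\ge10\Lambda$, so the input ends by epoch $R$. Summing Lemma~\ref{lem:account} over the epochs and using \eqref{eq:nu} gives $V_i\le32C_Rn(v_i(A_i)+b_i)$, where $C_R=O(\Lambda/\ln\Lambda)$. \qed

\section{Omitted Proofs in Section~\ref{sec:qa}}

\subsection{A Product Inequality}

\begin{lemma}
\label{lem:product}
Let $G_1,\dots,G_n$ be pairwise disjoint events, and let $Y_i\ge0$ be a function of the indicator of $G_i$. Then $\E[\prod_iY_i]\le\prod_i(\E[Y_i^2])^{1/2}$.
\end{lemma}

\begin{proof}
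By continuity and scaling, assume that $Y_i=1$ outside $G_i$. Let $a_i$ be its value on $G_i$, and let $r_i=\Prb[G_i]$. Add an index $0$ with $a_0=1$ and $r_0=1-\sum_{i\ge1}r_i$, and discard the indices with $r_i=0$. We must show that
\[
 \Bigl(\sum_ir_ia_i\Bigr)^2\le\prod_i\bigl(1+r_i(a_i^2-1)\bigr).
\]
Merge two indices, say $1$ and $2$, into one index with $r=r_1+r_2\le1$ and $a=(r_1a_1+r_2a_2)/r$. The left side is unchanged. The right side does not increase, because
\begin{align*}
 &\bigl(1+r_1(a_1^2-1)\bigr)\bigl(1+r_2(a_2^2-1)\bigr)-\bigl(1+r(a^2-1)\bigr)\\
 &\qquad=r_1r_2\Bigl(\frac{(a_1-a_2)^2}r+(a_1^2-1)(a_2^2-1)\Bigr)\ge r_1r_2(a_1a_2-1)^2\ge0.
\end{align*}
When only one index remains, the two sides are equal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:near}}
\label{app:near}

Assume that $\eps^3n\ge64$, and fix the input. An eligible agent is picked with conditional probability $1/k$, whatever the states of the other agents. Thus each agent's state, consisting of $W_i$ and, between the two steps, her eligibility, evolves by its own Markov transition rule.

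\paragraph{Congestion is rare.}
Let $Z_i$ be agent $i$'s state after any given step. We claim that all nonnegative functions $\phi_i$ satisfy
\begin{equation}
 \E\Bigl[\prod_i\phi_i(Z_i)\Bigr]\le\prod_i\bigl(\E[\phi_i(Z_i)^2]\bigr)^{1/2}. \label{eq:product}
\end{equation}
This is an equality for the initial states. Consider a step from $(Z_i)$ to $(Z_i')$, and define $\tilde\phi_i(z)=(\E[\phi_i(Z_i')^2\mid Z_i=z])^{1/2}$. Given the history, the agents either move independently or are picked on disjoint events. By Jensen's inequality in the first case and Lemma~\ref{lem:product} in the second, the conditional expectation of $\prod_i\phi_i(Z_i')$ is at most $\prod_i\tilde\phi_i(Z_i)$. Applying the induction hypothesis to the functions $\tilde\phi_i$ proves \eqref{eq:product}.

Take $\phi_i=(1-\eps)^{-1/2}$ if $i$ is eligible, and $\phi_i=1$ otherwise. Since $nq=(1-\eps)k$, the right side of \eqref{eq:product} is $(1+q\eps/(1-\eps))^{n/2}\le e^{k\eps/2}$. Each round is therefore congested with probability at most
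\[
 (1-\eps)^{k/2}e^{k\eps/2}\le e^{-k\eps^2/4}\le e^{-\sqrt{\eps^3n}/4}.
\]

Now fix an agent $i$. Write $v_t=v_i(g_t)$ and $u_t=u_{it}$, and let $W_t$ be her virtual utility after round $t$. The difference $W_m-v_i(A_i)$ is at most her value for the goods of the congested rounds. By Markov's inequality,
\begin{equation}
 W_m\le v_i(A_i)+\eps V_i/n\quad\text{except with probability }(n/\eps)e^{-\sqrt{\eps^3n}/4}. \label{eq:virtual}
\end{equation}

\paragraph{The quantile stays close to the mean.}
The sequence $(u_t)$ is nonnegative and nondecreasing, because $(W_t)$ is. If the agent was last picked in round $s\le t$, then $W_t\le u_s+v_s\le u_t+v_s$. For every $b\ge0$, it follows that
\[
 W_t\le u_t+b+\sum_{s\le t}(v_s-b)^+\one\{i\text{ is picked in round }s\}.
\]
This also holds if she has never been picked. She is picked with probability $1/K$ in every round, so taking expectations gives
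\begin{equation}
 u_t\ge\frac1K\sum_{s\le t}v_s-\gamma,\qquad\text{where}\quad\gamma=\min_{b\ge0}\Bigl(b+\frac1K\sum_{s\le m}(v_s-b)^+\Bigr). \label{eq:quantile}
\end{equation}
The number $\gamma$ depends only on the input. In any allocation, every good worth more than $b_i$ lies in $A_i$. Taking $b=b_i$ in the minimum therefore shows that, in every run,
\begin{equation}
 \gamma\le b_i+v_i(A_i)/K. \label{eq:gamma}
\end{equation}

\paragraph{The agent stays close to the quantile.}
Let $Y_t=(\sum_{s\le t}v_s-KW_t-K\gamma)/\nu_i$, so that $Y_0\le0$. Put $\theta=1/(4k)$, and note that $\theta K\ge1$. In round $t$, write $z=v_t/\nu_i\in[0,1]$.

If $Y_{t-1}+z>0$, then $W_{t-1}<u_t$ by \eqref{eq:quantile}, so the agent is eligible. In this case,
\[
 \E[e^{\theta(Y_t-Y_{t-1})}\mid\text{history}]=e^{\theta z}\Bigl(1-\frac{1-e^{-\theta Kz}}k\Bigr)\le e^{\theta z-z/(2k)}=e^{-\theta z}.
\]
If $Y_{t-1}+z\le0$, then
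\[
 e^{\theta Y_t}\le e^{\theta(Y_{t-1}+z)}\le e^{-\theta z}e^{\theta Y_{t-1}}+1-e^{-2\theta z}\le e^{-\theta z}e^{\theta Y_{t-1}}+2(1-e^{-\theta z}).
\]
By induction, $\E[e^{\theta Y_t}]\le2$ for all $t$. Since $k\le2\sqrt{n/\eps}$, we have $Y_m\le\eps n$ except with probability $2e^{-\sqrt{\eps^3n}/8}$.

\paragraph{Combining the bounds.}
If $Y_m\le\eps n$, then $(1-\eps)V_i/n\le W_m+\gamma+\eps\nu_i$. Substituting \eqref{eq:virtual}, \eqref{eq:gamma}, and \eqref{eq:nu}, and using $1/K\le\eps$, we obtain
\[
 (1-2\eps)V_i/n\le(1+2\eps)(v_i(A_i)+b_i).
\]
This gives the factor $1-4\eps$. Summed over the agents, the failure probability is at most $(n^2/\eps+2n)e^{-\sqrt{\eps^3n}/8}\le n^3e^{-\sqrt{\eps^3n}/8}$. \qed

\subsection{Proof of Corollary~\ref{cor:both}}

Run the cascade with the entry filter for parameter $\eps$. Pass the set $S$ of goods that this filter accepts without naming anyone to an independent copy of $\QA_\eps$, omitting its completion step. Given the random choices of the entry filter, $S$ is a fixed input. An agent thus receives a given good with probability at most $\eps/(2n)+1/(4n^3)+(1-\eps)/n\le1/n$, and we take the completion of the whole procedure. The proof of Theorem~\ref{thm:main} applies with $3201/\eps$ in place of $3201$, which gives the second guarantee.

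Fix an agent $i$. Her value for the goods that the entry filter rejects exceeds $\eps V_i$ with probability at most $1/(4\eps n^3)$. Let $Y$ be her value for the goods for which it names someone. Each round contributes to $Y$ with conditional probability at most $\eps$, so $\E[e^{Y/\nu_i}]\le e^{2\eps V_i/\nu_i}$. Hence $Y\le2\eps V_i+\eps n\nu_i$ except with probability $e^{-\eps n}$. Outside these two events, $v_i(S)\ge(1-3\eps)V_i-\eps n\nu_i$.

The proof of Theorem~\ref{thm:near} uses only that $A_i$ contains the goods assigned to $i$ in uncongested rounds and that $b_i$ bounds the value of every good outside $A_i$. It therefore applies to the input $S$ and the final allocation. With probability $1-O_\eps(n^{-2})$, every agent satisfies
\[
 v_i(A_i)+b_i\ge(1-4\eps)v_i(S)/n\ge(1-7\eps)V_i/n-\eps\nu_i.
\]
By \eqref{eq:nu}, the allocation is then $(1-8\eps)$-PROP1. \qed

\section{Omitted Proofs in Section~\ref{sec:lower}}

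\subsection{Proof of Theorem~\ref{thm:lower}}
\label{app:lower}

Put $K=n/\alpha$, $\tau=4/\alpha$, and $\ell=\lfloor2K\rfloor+1\le3K$. An agent violates $\alpha$-PROP1 if $v_i(A_i)+b_i<V_i/K$.

\paragraph{An adaptive strategy.}
The strategy observes only whether agent $n$ receives each good, and it works in phases. At the start of a phase, let $a$ be one plus agent $n$'s value for all earlier goods. The $j$th good of the phase, for $j\le\ell$, is worth $a$ to agent $n$ and $\tau^{j-\ell}$ to every other agent. The phase ends as soon as agent $n$ receives a good.

If she receives none of the $\ell$ goods of a phase, stop. Then $v_n(A_n)+b_n\le2a<V_n/K$, so she violates $\alpha$-PROP1.

Otherwise, stop after $P=\lceil\ell\tau^{\ell-1}\rceil$ phases. Agents $1,\dots,n-1$ have the same valuation, with total value $V\ge P\tau^{1-\ell}>2K$. If a phase ends with its $j$th good, they receive value
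\[
 \sum_{l<j}\tau^{l-\ell}\le\frac1\tau\sum_{l\le j}\tau^{l-\ell}
\]
in that phase. Together they thus receive at most $V/\tau$. One of them has $v_i(A_i)\le V/(\tau(n-1))\le V/(2K)$ and $b_i\le1<V/(2K)$, so she violates $\alpha$-PROP1.

The strategy uses at most $\ell P\le\ell^2\tau^\ell\le\tau^{2\ell}\le\tau^{6n/\alpha}$ goods. We pad the input to exactly $m_\alpha$ goods with goods of value zero.

\paragraph{Guessing the observations.}
Draw a uniformly random string in $\{0,1\}^{m_\alpha}$, and let the input be the one that the strategy would produce if this string were its sequence of observations. For each fixed outcome of the algorithm's randomness, the string equals the sequence of observations in the adaptive play with probability $2^{-m_\alpha}$. When it does, the two plays coincide and the allocation is not $\alpha$-PROP1. By averaging, some fixed input has failure probability at least $2^{-m_\alpha}$.

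\paragraph{The two consequences.}
A guarantee with probability $1-\delta$ requires $\delta\ge2^{-m_\alpha}$. A deterministic guarantee for $m$ goods requires $m<m_\alpha$. Let $z=\frac1n\log\log(1/\delta)$ in the first case and $z=\frac1n\ln m$ in the second. In both cases, $z\le(6/\alpha)\ln(4/\alpha)$, so
\[
 \Lambda:=2+z\le(8/\alpha)\ln(4/\alpha).
\]
If $\alpha\ge1/\Lambda$, then $\ln(4/\alpha)\le3\ln\Lambda$, and hence $\alpha\le24\ln\Lambda/\Lambda=24\,\psi(z)$. If $\alpha<1/\Lambda$, the same bound is immediate. \qed

\end{document}
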